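\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\bbS{\mathbb{S}}
\def\bP{\mathbf{P}}
\def\bV{\mathbf{V}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cZ{\mathcal{Z}}
\def\fC{\mathfrak{C}}
\def\fc{\mathfrak{c}}
\def\oL{\overline{L}}
\def\diag{\operatorname{diag}}
\def\im{\operatorname{im}}
\def\ind{\operatorname{ind}}
\def\Int{\operatorname{int}}
\def\Inv{\operatorname{Inv}}
\def\SWF{\operatorname{SWF}}

\begin{document}

\title[A short proof of the gluing formula]
{A short proof of the gluing formula for stable cohomotopy Seiberg-Witten invariants along 3-manifolds with $b_1>0$}
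\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We will give a short proof of Sasahira's gluing formula for the Bauer-Furuta invariant along a 3-manifold $Y$ with $b_1(Y)>0$. After adding auxiliary spinors, the Seiberg-Witten-Floer stable homotopy type becomes a single Conley index, and the formula follows from one compactness statement and a few linear homotopies. The proof also produces a correction factor, which is necessary when a class in $H^1(Y;\R)$ extends over one of the two pieces.
\end{abstract}

\maketitle

\section{Main statements}

Bauer and Furuta \cite{BF} refined the Seiberg-Witten invariant of a closed 4-manifold to an equivariant stable cohomotopy class. For a rational homology sphere $Y$, Manolescu defined a Floer stable homotopy type and relative invariants \cite{M1}, and proved that the closed invariant is the pairing of the relative ones \cite{M2}.

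When $b_1(Y)>0$, the residual gauge group $H^1(Y;\Z)$ does not preserve the finite dimensional approximations. Sasahira \cite{Sa}, building on \cite{KMa}, cut the configuration space into bounded pieces and assembled their Conley indices by iterated mapping cones. His gluing formula rests on an explicit duality for mapping cones, followed by the argument of \cite{M2}. Later, Khandhawit, Lin and Sasahira \cite{KLS} proved a gluing theorem for the unfolded spectra, in which one does not divide by $H^1(Y;\Z)$. Sasahira and Stoffregen \cite{SS} constructed a Floer spectrum over the Picard torus from carefully chosen spectral subbundles, but did not prove a gluing formula. In this paper we will construct the objects in the formula of \cite{Sa} directly and prove the formula, without using the results of \cite{Sa} or any earlier gluing theorem.

Throughout, $Y$ is a closed, connected, oriented 3-manifold with a metric $g$ and a spin-c structure $\fc$ such that $c_1(\fc)$ is torsion. Put $b=b_1(Y)$. We assume that the triple cup product on $H^1(Y;\Z)$ is zero. Then the family of Dirac operators over the Picard torus has a spectral section $\bP$ (\cite[Appendix]{KMa}, \cite[Proposition 1]{MP}), and we fix one. Let $h_1,\dots,h_b$ be a basis of $H^1(Y;\Z)$, and let $H$ be the subgroup generated by $m_1h_1,\dots,m_bh_b$, where $m_i\ge1$. We write $\fC$ for the $U(1)$-equivariant Spanier-Whitehead category of \cite{M1}, and $S^E$ for the sphere of a virtual representation $E$.

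\begin{thm}\label{thm swf}
The Seiberg-Witten flow modulo $H$ determines objects $\SWF(\pm Y)=\SWF(\pm Y,\fc,H,g,\bP)$ of $\fC$ and an S-duality morphism
\[
 \eta:\SWF(Y)\wedge\SWF(-Y)\rightarrow S^0 .
\]
\end{thm}

\begin{thm}\label{thm rel}
Let $(X_1,\hat\fc_1)$ and $(X_2,\hat\fc_2)$ be compact, connected spin-c 4-manifolds bounded by $(Y,\fc)$ and $(-Y,\fc)$. For large $m_i$, the Seiberg-Witten equations on them determine morphisms
\[
 \psi_{X_1}:S^{\C^{a_1}}\rightarrow\Sigma^{b^+(X_1)+b}\SWF(Y),\qquad
 \psi_{X_2}:S^{\C^{a_2}}\rightarrow\Sigma^{b^+(X_2)}\SWF(-Y).
\]
Here $a_j$ is the index of the Dirac operator on $X_j$ with the boundary condition given by $\bP$.
\end{thm}

The extra $b$ appears because we count the harmonic 1-forms as negative modes for $Y$ and not for $-Y$.

Now let $X=X_1\cup_YX_2$, let $\hat\fc$ be a spin-c structure on $X$ with $\hat\fc|_Y=\fc$, and put $\hat\fc_j=\hat\fc|_{X_j}$. Let $\psi_{X,\hat\fc}$ be the Bauer-Furuta invariant restricted to a point of the Picard torus of $X$. Put
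\[
 K=\im\big(H^1(X_1;\R)\oplus H^1(X_2;\R)\rightarrow H^1(Y;\R)\big),
\]
and let $\iota_K:S^0\rightarrow S^K$ be the inclusion.

\begin{thm}\label{thm gluing}
If all $m_i$ are sufficiently large, then in $\fC$
\[
 \eta\circ(\psi_{X_1}\wedge\psi_{X_2})=\iota_K\wedge\psi_{X,\hat\fc}.
\]
In particular $\psi_{X,\hat\fc}=\eta\circ(\psi_{X_1}\wedge\psi_{X_2})$ whenever the two sides have the same degree, which happens exactly when $K=0$.
\end{thm}

The formula is stated in \cite[Theorem 3]{Sa} without $\iota_K$, but this factor cannot be omitted. Take $S^4=(S^1\times D^3)\cup(D^2\times S^2)$, so that $b=\dim K=1$. The invariant $\psi_{S^4}:S^0\rightarrow S^0$ has degree $\pm1$ on the fixed point set. The pairing is a morphism $S^0\rightarrow S^1$, and it is zero. The reason is that the relative invariants fix $b_1(X_1)+b_1(X_2)=b_1(X)+\dim K$ harmonic parameters. This does not depend on our construction: in \cite[Section 5.1]{Sa} the pairing is identified with the same map (\ref{eq Theta}) that we obtain below.

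Our $\SWF(Y)$ is made from the same data and the same equations as that of \cite{Sa}, but it is a different model, and we do not construct an isomorphism with the iterated mapping cone. As in \cite{Sa}, we do not study the dependence on $g$ and $\bP$. We also keep fixed the basis of $H$, the auxiliary choices in Section \ref{sec swf}, and the metric and base connection on $X_j$. Theorem \ref{thm gluing} holds for all such choices.

There are three simplifications. First, $2^b-1$ auxiliary spinors turn the action of $H$ into a translation, so that a fixed sequence of eigenspaces can be used on the whole quotient. Second, the pairing is computed by one homotopy, which shrinks an orbit segment to a point. Third, the passage from $X_1\sqcup X_2$ to $X$ is made for degrees of maps between Hilbert spaces, where only exact solutions have to be estimated. The ideas of shrinking the segment and of matching normal derivatives along $Y$ come from \cite{M2,Sa,KLS}. We use the gauge slice of Khandhawit \cite{Kh} and the standard compactness theorem of \cite{KM}.

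\section{Degree, Conley index and duality}\label{sec conley}

All spaces carry an action of $U(1)$, and all maps and flows are equivariant.

\subsection{Degree}

Let $f$ be a map from an open subset of a finite dimensional representation $E$ to another representation $F$, with compact zero set. Collapsing the complement of a small neighborhood of the zero set gives a class $\deg f:S^E\rightarrow S^F$. It depends only on the germ of $f$ along the zero set, and it is unchanged by homotopies with compact total zero set. Any pointed map $S^E\rightarrow S^F$ represents the degree of its germ.

Next let $\Lambda+C:\cE\rightarrow\cF$ be a map of Hilbert spaces, where $\Lambda$ is linear Fredholm and $C$ is \emph{compact}, that is, continuous and sending bounded sets to precompact sets. Let $\Omega$ be a bounded open set with no zeros on its boundary. Approximate $C$ uniformly on $\overline\Omega$ by a map $C'$ with values in a finite dimensional subspace $F$ such that $F+\im\Lambda=\cF$. The degree of $\Lambda+C':\Omega\cap\Lambda^{-1}(F)\rightarrow F$ is a morphism
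\[
 \deg(\Lambda+C):S^{\ind\Lambda}\rightarrow S^0
\]
which is independent of the approximation \cite[Section 2]{BF}. It is unchanged by linear isomorphisms of $\cE$ and $\cF$, by excision, and by compact homotopies with no zeros on $\partial\Omega$. If the zero set is bounded, we take $\Omega$ to be a large ball. Choosing $F$ inside $\cF'$ gives the following rule.

\smallskip\noindent
{\bf Reduction.} \emph{If $C$ takes values in a closed subspace $\cF'$ with $\cF'+\im\Lambda=\cF$, then $\Lambda+C$ has the same degree as its restriction $\Lambda^{-1}(\cF')\rightarrow\cF'$. In particular, a component of the map which is linear and surjective can be removed by restricting to its kernel.}

\subsection{Isolating blocks and duality}

Let $M$ be the quotient of a finite dimensional representation $E$ by a discrete group of fixed vectors. Since $M$ and $E$ agree near $0$, we can also take degrees of maps with values in $M$. Let $z\cdot t$ be a smooth flow on $M$. Let $W\subset M$ be a compact $U(1)$-invariant set whose maximal flow-invariant subset $\Inv W$ lies in $\Int W$.

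A \emph{block} is a compact submanifold with corners $N\subset\Int W$ with $\Inv W\subset\Int N$, whose boundary consists of two faces $L$ and $\oL$, such that the flow points strictly outward along $L$ and strictly inward along $\oL$. Blocks exist (compare \cite{WY}). Indeed, take $T$ such that $z\cdot[-T,T]\subset W$ implies $z\in\Int W$, and a smooth invariant function $\chi\ge0$ with zero set $W$. Put
\[
 \beta_\pm(z)=\int_0^T(T-t)\,\chi(z\cdot(\pm t))\,dt .
\]
On $W$ the derivative of $\beta_\pm$ along the flow is $\pm\int_0^T\chi(z\cdot(\pm t))\,dt$, which is nonzero wherever $\beta_\pm>0$. Hence $\{z\in W\mid\beta_+\le\delta_+,\ \beta_-\le\delta_-\}$ is a block for small generic $\delta_\pm>0$.

Fix a block. The Conley indices of the flow and of its inverse are $N/L$ and $N/\oL$. We will use two properties. An orbit segment in $N$ can meet $L$ only at its final point, and $\oL$ only at its initial point. Also, by compactness there is $T_0$ such that
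\begin{equation}\label{eq T0}
 z\cdot[-T_0,T_0]\subset W\ \Longrightarrow\ z\in\Int N .
\end{equation}

Take $\tau>0$ so small that $N\cdot[0,\tau]\subset W$ and that $L\cdot(0,\tau]$ and $\oL\cdot[-\tau,0)$ miss $N$. Then $z\cdot\tau-w\ne0$ on $L\times N\cup N\times\oL$. Collapsing $M$ onto a small ball about $0$, we get
\[
 \eta_N:N/L\wedge N/\oL\rightarrow S^E,\qquad (z,w)\mapsto z\cdot\tau-w .
\]
This is the Atiyah duality between $N/L$ and $N/\oL$ for the manifold $N$, whose tangent bundle is $N\times E$; see \cite[Chapter III]{LMS}, and \cite{Cor}, \cite[Section 2.5]{M2} for the case of Conley indices. In the usual formula one pushes $z$ inward off $\oL$, pushes $w$ inward off $L$, and subtracts. The difference of the two pushing vector fields points outward along $L$ and inward along $\oL$. Such vector fields form a convex set, so the usual map is homotopic to $\eta_N$.

\subsection{Maps to the Conley index and their pairing}

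For $j=1,2$, let $B_j$ be a closed ball in a finite dimensional representation $E_j$, and let $f_j:B_j\rightarrow F_j$ and $r_j:B_j\rightarrow\Int W$ be maps, where $F_j$ is another such representation.

\begin{dfn}\label{dfn chain}
A \emph{chain} is a trajectory $y:I\rightarrow M$ on a closed interval, possibly unbounded or a point, together with the following data. If $I$ has a left end, we are given a zero $x_1$ of $f_1$ such that $r_1(x_1)$ is the initial point of $y$. If $I$ has a right end, we are given a zero $x_2$ of $f_2$ such that $r_2(x_2)$ is the final point of $y$.
\end{dfn}

We make one assumption:
\begin{equation}\tag{$*$}
 \text{every chain with $y(I)\subset W$ has $y(I)\subset\Int W$ and $x_j\in\Int B_j$.}
\end{equation}
For $I=\R$ this says that $\Inv W\subset\Int W$. For $I=[0,\infty)$ it shows, by compactness, that for large $T\ge T_0$ and small $\epsilon>0$,
\begin{equation}\label{eq T}
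 |f_1(x)|\le\epsilon,\ \ r_1(x)\cdot[0,2T]\subset W\ \Longrightarrow\
 x\in\Int B_1,\ \ r_1(x)\cdot[0,T]\subset\Int W .
\end{equation}
(Compactness gives the conclusion on $[0,T_0]$, and (\ref{eq T0}) gives it on $[T_0,T]$.)

Let $O_1$ be the preimage of $\{|v|<\epsilon\}\times(N\setminus L)$ under the map
\[
 x\mapsto\big(f_1(x),\,r_1(x)\cdot2T\big),
\]
defined on the compact set where $|f_1(x)|\le\epsilon$, $r_1(x)\cdot[0,2T]\subset W$ and $r_1(x)\cdot[T,2T]\subset N$. The map from $O_1$ to $\{|v|<\epsilon\}\times(N\setminus L)$ is then proper. By (\ref{eq T0}) and (\ref{eq T}), $O_1$ is also described by the open conditions
\[
 x\in\Int B_1,\quad |f_1(x)|<\epsilon,\quad r_1(x)\cdot[0,T]\subset\Int W,\quad r_1(x)\cdot[T,2T]\subset\Int N .
\]
Passing to one point compactifications (a point of view stressed in \cite{Mo}), we obtain
\[
 \psi_1:S^{E_1}\rightarrow S^{F_1}\wedge N/L .
\]
The inverse flow gives $O_2$ and $\psi_2:S^{E_2}\rightarrow S^{F_2}\wedge N/\oL$ in the same way.

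\begin{prop}\label{prop pairing}
Under $(*)$, we have $\eta_N\circ(\psi_1\wedge\psi_2)=\deg(f_1,f_2,r_1-r_2)$, where the degree is taken on $\Int B_1\times\Int B_2$.
\end{prop}

\begin{proof}
For $s\in[0,1]$ put
\[
 G_s(x_1,x_2)=\big(f_1(x_1),\ f_2(x_2),\ r_1(x_1)\cdot s(2T+\tau)-r_2(x_2)\cdot(-2sT)\big).
\]
We consider this on the open set of $(s,x_1,x_2)$ with $x_j\in\Int B_j$ and $r_1(x_1)\cdot[0,s(4T+\tau)]\subset\Int W$. By $(*)$, its zeros are all the chains in $W$ of length $s(4T+\tau)$, and these form a compact set. Hence $\deg G_0=\deg G_1$.

The map $G_0$ is $(f_1,f_2,r_1-r_2)$. The pairing is the degree of the formula $G_1$ on $O_1\times O_2$. A zero in $O_1\times O_2$ is a chain in $W$ of length $4T+\tau$, since $N\cdot[0,\tau]\subset W$. Conversely, such a chain lies in $\Int N$ during $[T,3T+\tau]$ by (\ref{eq T0}), so it belongs to $O_1\times O_2$. Thus the pairing is $\deg G_1$.
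\end{proof}

\begin{rem}\label{rem natural}
The classes $\psi_j$ and $\eta_N$ respect the standard identifications of Conley indices \cite{Sal}; see also \cite[Appendix]{Kh}. The formulas are continuous in $T,\epsilon,\tau$. They are also continuous in the flow and in $(f_j,r_j)$ while $(*)$ holds, because $N$ remains a block for nearby flows. The equivalence between two blocks is given by flowing for a long time. Composing $\psi_j$ with it only increases $T$, and composing $\eta_N$ with it inserts an orbit segment, which can be shrunk as above. Finally, a product with a linear hyperbolic flow suspends $\eta_N$ by the isomorphism $(z,w)\mapsto z-w$ on the sum of the unstable and stable subspaces.
\end{rem}

\section{Seiberg-Witten-Floer stable homotopy type}\label{sec swf}

\subsection{The Seiberg-Witten flow}

We follow the conventions of \cite{KM}. Fix an integer $k\ge4$ and a spin-c connection $A_0$ on the spinor bundle $\bbS$ which is flat on $\det\fc$. Put
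\[
 V=L^2_{k+\frac12}\big(\sqrt{-1}\ker d^*\oplus\Gamma(\bbS)\big),
\]
and let $\cH\subset V$ be the space of harmonic 1-forms. Modulo gauge, solutions on a cylinder over $Y$ are the trajectories of a vector field on $V$. This vector field is the sum of $-(*d\oplus D_{A_0})$ and a polynomial map $V\rightarrow V$ which is bounded on bounded sets \cite{M1}. The Chern-Simons-Dirac functional $CSD$ is gauge invariant, since $c_1(\fc)$ is torsion.

Let $u_i:Y\rightarrow U(1)$ be the based harmonic map in the class $m_ih_i$. It acts by $(a,\phi)\mapsto(a-u_i^{-1}du_i,u_i\phi)$ and preserves the vector field. Write the harmonic part of $a$ as $-\sum\theta_iu_i^{-1}du_i$. Then $u_i$ sends $\theta\in\R^b$ to $\theta+e_i$, where $e_i$ is the $i$-th unit vector.

Let $D_\theta$ be the Dirac operator of the flat connection with coordinate $\theta$, and let $P_\theta$ be the projection given by $\bP$. By \cite{MP}, there is a smooth family of invertible self-adjoint operators $D^\bP_\theta$, differing from $D_\theta$ by smoothing operators, whose positive spectral projections are the $P_\theta$. Replacing $\theta$ by $\theta+e_i$ conjugates $D_\theta$, $P_\theta$ and $D_\theta^\bP$ by $u_i$.

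\subsection{Auxiliary spinors}

Fix a smooth odd function $\kappa:\R\rightarrow\R$ with $\kappa(s+1)=\kappa(s)+1$ and $\kappa=0$ on $[-\frac13,\frac13]$. We call $[-\frac13,\frac13]^b$ the \emph{box}.

For each $\sigma\in\{\pm1\}^b$ we introduce a spinor $\phi_\sigma$, on which $u_i$ acts as multiplication by $u_i^{\sigma_i}$. For $\sigma=(1,\dots,1)$ this is the original spinor $\phi$. The others are called \emph{auxiliary}. Let $V'$ be the $L^2_{k+\frac12}$ space of auxiliary spinors, and put $\bV=V\oplus V'$. While $(a,\phi)$ follows the Seiberg-Witten flow, we let each auxiliary spinor evolve by
\begin{equation}\label{eq aux}
 \dot\phi_\sigma=-D^\bP_\vartheta\phi_\sigma+[\dot P_\vartheta,P_\vartheta]\phi_\sigma,\qquad
 \vartheta=\big(\sigma_i\kappa(\theta_i)\big)_{i} .
\end{equation}
Here $\dot P_\vartheta$ is computed from $\dot\theta$, which is a quadratic function of $\phi$. We obtain an $H$-invariant vector field on $\bV$.

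The commutator in (\ref{eq aux}) is Kato's adiabatic term \cite{Ka}. Write $P=P_\vartheta$. Since $P\dot PP=0$, we have
\[
 \tfrac{d}{dt}(P\phi_\sigma)=-D^\bP_\vartheta P\phi_\sigma+(1-P)\dot P\phi_\sigma ,
\]
and likewise with $P$ and $1-P$ exchanged. Let $\delta>0$ be a lower bound for all $|D^\bP_\theta|$. Then the $L^2$ norms satisfy
\begin{equation}\label{eq hyp}
 \tfrac{d}{dt}\|P\phi_\sigma\|^2\le-2\delta\|P\phi_\sigma\|^2,\qquad
 \tfrac{d}{dt}\|(1-P)\phi_\sigma\|^2\ge2\delta\|(1-P)\phi_\sigma\|^2 .
\end{equation}

Together the $\phi_\sigma$ form a section of $\bbS\otimes(\C^2)^{\otimes b}$, and $u_i$ acts on the $i$-th factor by $\diag(u_i,u_i^{-1})$. We will remove this action by the rotation of Whitehead's lemma. Let $\rho_s$ be the rotation matrix through the angle $\pi\kappa(s)/2$. For $z\in U(1)$ and $0\le s\le1$, put
\[
 \gamma(s,z)=\diag(z^{-1},1)\,\rho_s\,\diag(z,1)\,\rho_s^{-1}\in SU(2).
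\]
This is $1$ for $s\le\frac13$ and $\diag(z^{-1},z)$ for $s\ge\frac23$. Hence it extends smoothly to $s\in\R$ with $\gamma(s+1,z)\diag(z,z^{-1})=\gamma(s,z)$. Put
\[
 \Xi_\theta=\gamma(\theta_1,u_1)\otimes\dots\otimes\gamma(\theta_b,u_b):Y\rightarrow U(2^b).
\]

From now on we use $\Xi_\theta(\phi_\sigma)_\sigma$ as the spinor coordinate on $\bV$. This changes nothing over the box. In the new coordinates $H$ acts only by translating $\theta$, so
\[
 M=\bV/H=(\R^b/\Z^b)\times\cH^\perp .
\]
We write $\|z\|$ for the norm of the $\cH^\perp$-component of $z\in M$. The matrix $\Xi_\theta$ commutes with Clifford multiplication, so its commutator with a Dirac operator has order zero. Since $L^2_{k+\frac12}(Y)$ is an algebra, our equation takes the form
\begin{equation}\label{eq flow}
 \dot z=-\big(lz+c(z)\big),\qquad l=*d\oplus(D_0^\bP\otimes1),
\end{equation}
where $c:M\rightarrow\bV$ is smooth and bounded on bounded sets. The operator $l$ does not depend on $\theta$, and its kernel is $\cH$. We define the norm on $\cH^\perp$ using $|l|^{k+\frac12}$.

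\subsection{Definition of $\SWF(\pm Y)$}

Let $\bV^-$ and $\bV^+$ be the nonpositive and positive spectral subspaces of $l$, with projections $\Pi^\mp$. Let $\bV_n$ be the sum of the eigenspaces with eigenvalues in $[-n,n]$, with projection $p_n$, and put $\bV_n^\pm=\bV_n\cap\bV^\pm$. On $M_n=\bV_n/H$ we consider the flow of $-(l+p_nc)$, cut off outside a neighborhood of the compact set
\[
 W_n=\{z\in M_n\mid\|z\|\le R\}.
\]
By the case $I=\R$ of Proposition \ref{prop compact} below, $W_n$ is an isolating neighborhood for large $R$ and then large $n$. Choose a block $(N,L,\oL)$ in it.

\begin{dfn}
We put $\SWF(Y)=\Sigma^{-\bV_n^-}N/L$ and $\SWF(-Y)=\Sigma^{-\bV_n^+}N/\oL$. The duality $\eta$ is the desuspension of $\eta_N$, where $\bV_n$ is identified with $\bV_n^-\oplus\bV_n^+$ by $(\Pi^-,-\Pi^+)$.
\end{dfn}

The inverse flow is what the same construction gives for $-Y$ and the spectral section $1-P_\theta$.

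\begin{rem}
The auxiliary spinors introduce no twist. Projecting $\Xi_\theta\big(\bigoplus_\sigma\ker P_\vartheta\big)$ to the spinor part of $\bV^-$ gives a Fredholm family, with an index in $K(\R^b/\Z^b)$. The reflection of $\theta_i$ permutes the summands and changes $\gamma$ by a map from a 2-torus to $SU(2)$, which is null-homotopic. So the index is invariant under every such reflection, and is therefore determined by its rank. The rank is zero, as one sees at $\theta=0$. Thus $\bV^-$ represents the polarization given by $\bP$. We will not use this fact.
\end{rem}

\section{Relative invariant}\label{sec rel}

\subsection{The Seiberg-Witten map with boundary values}

Choose on $X_j$ a metric and a base connection which are the pull-backs of $g$ and $A_0$ on a collar, of length $2$ say. Let $i^*$ denote the restriction to $Y$. Let $\cC_j$ be the space of imaginary $L^2_{k+1}$ 1-forms on $X_j$ with $d^*a=0$ and $d^*i^*a=0$. This is the double Coulomb slice, and by \cite[Proposition 1]{Kh},
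\begin{equation}\label{eq slice}
 L^2_{k+1}\big(\sqrt{-1}\,\Omega^1(X_j)\big)=\cC_j\oplus d\,L^2_{k+2}\big(\sqrt{-1}\,\Omega^0(X_j)\big).
\end{equation}
The closed forms in $\cC_j$ make up a space $\cH_j\cong H^1(X_j;\R)$. Let $\cU_j$ be its orthogonal complement in $\cC_j$. Put
\begin{gather*}
 \cE_1=\cU_1\oplus L^2_{k+1}(\bbS^+)\oplus(V'\cap\bV^-),\qquad
 \cE_2=\cU_2\oplus L^2_{k+1}(\bbS^+)\oplus(V'\cap\bV^+),\\
 \cF_j=L^2_k\big(\sqrt{-1}\,\Omega^+(X_j)\oplus\Gamma(\bbS^-)\big).
\end{gather*}
Define $f_j:\cE_j\rightarrow\cF_j$ and $r_j:\cE_j\rightarrow\bV$ by
\[
 f_j(a,\phi,\phi')=sw_j(a,\phi),\qquad r_j(a,\phi,\phi')=(i^*a,\,i^*\phi,\,\phi').
\]
Here $sw_j$ is the Seiberg-Witten map. It is the sum of $\ell_j=(d^+,D^+)$ and a compact map. By \cite[Proposition 2]{Kh}, the operators
\[
 \Lambda_1=(\ell_1,\Pi^-r_1):\cE_1\rightarrow\cF_1\oplus\bV^-,\qquad
 \Lambda_2=(\ell_2,\Pi^+r_2):\cE_2\rightarrow\cF_2\oplus\bV^+
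\]
are Fredholm, with indices $\C^{a_1}-\R^{b^+(X_1)+b}$ and $\C^{a_2}-\R^{b^+(X_2)}$.

The other half of the boundary value can be made compact (compare \cite[Lemma 1]{M2}). If $\ell_1(a,\phi)=0$, then on the collar $\phi$ and the coexact tangential part of $a$ solve $\dot y=-(*d\oplus D_{A_0})y$. Hence $\Pi^+r_1$ is smoothing, and so compact, on $\ker\ell_1$. The range of $\ell_1$ is closed, so $\ell_1$ has a bounded generalized inverse $\ell_1^\dagger$ for which $1-\ell_1^\dagger\ell_1$ is the projection to $\ker\ell_1$. Put $Q_1=\Pi^+r_1\ell_1^\dagger$. Then $\Pi^+r_1-Q_1\ell_1$ is compact. Similarly put $Q_2=\Pi^-r_2\ell_2^\dagger$.

The map $\tilde r_j=r_j-Q_jf_j$ agrees with $r_j$ on the zeros of $f_j$, and
\begin{equation}\label{eq cycle}
 (f_j,\tilde r_j)=\Lambda_j+C_j,\qquad C_j:\cE_j\rightarrow\cF_j\oplus\bV\ \text{ compact}.
\end{equation}

Choose increasing finite dimensional subspaces $F_{j,n}\subset\cF_j$ with dense union, and write $p_n$ also for the projection to $F_{j,n}\oplus\bV_n$. Our approximations are
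\[
 (f_{j,n},r_{j,n})=\Lambda_j+p_nC_j:\ E_{j,n}=\Lambda_j^{-1}(F_{j,n}\oplus\bV_n)\longrightarrow F_{j,n}\oplus\bV_n .
\]

\subsection{Compactness}

Consider the manifolds
\[
 \R\times Y,\qquad X_1\cup([0,\infty)\times Y),\qquad((-\infty,0]\times Y)\cup X_2,\qquad X_1\cup([0,t]\times Y)\cup X_2,
\]
where $t\ge0$. In the last case the spin-c structures may be glued by any gauge transformation. By the \emph{neck} we mean the cylinder together with the collars.

\begin{lem}\label{lem energy}
For smooth solutions on these manifolds such that $CSD$ is bounded along the neck, the curvature, the spinor and each of their covariant derivatives are bounded by constants independent of the solution, of $t$ and of the gluing.
\end{lem}

\begin{proof}
We use the following facts from \cite[Section 4.5 and Theorem 5.1.1]{KM}. The functional $CSD$ is nonincreasing along the neck, and the energy on a piece of the neck is twice its drop. The energy on $X_1$, ended at a slice of the neck, is a constant minus twice the value of $CSD$ on that slice. The same holds for $X_2$ with the opposite sign. On a fixed compact domain the energy is bounded below, and an upper bound for it bounds the quantities in the lemma on every interior domain.

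If the neck starts at $X_1$, the lower bound for the energy gives a uniform upper bound for $CSD$ at its left end. If the neck is infinite to the left, there are pieces of length $1$ arbitrarily far to the left on which the drop is at most $1$. On their middle slices $|CSD|$ is uniformly bounded. In both cases $CSD$ has a uniform upper bound along the whole neck. By symmetry it has a uniform lower bound.

Hence the energy is uniformly bounded on every piece of the neck of length $1$, and on each $X_j$ enlarged by such a piece. The lemma follows.
\end{proof}

We now fix the constants, in the following order.
\begin{enumerate}
\item On $\cU_j$ the operator $d$ is injective with closed range. So Lemma \ref{lem energy} gives $R'$, independent of $H$, such that $\|(a,\phi)\|<R'$ whenever $a\in\cU_j$ and $(a,\phi)$ is gauge equivalent to the restriction of one of these solutions. Let $B_j\subset\cE_j$ be the closed ball of radius $R'$.
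\item The harmonic part of $\tilde r_j(B_j)$ is bounded independently of $H$. Take the $m_i$ so large that it lies over the box. The same is then true for $r_{j,n}(B_j\cap E_{j,n})$.
\item Take $R$ so large that $\|z\|<R$ for all $z\in r_{j,n}(B_j\cap E_{j,n})$ and all $n$, and for all slices $z\in M$ of the solutions in Lemma \ref{lem energy}, taken in Coulomb gauge with zero auxiliary spinors.
\end{enumerate}

Definition \ref{dfn chain} also makes sense for the equation (\ref{eq flow}) on $M$ and the maps $(f_j,\tilde r_j)$ on $B_j$. We call these chains \emph{exact}.

\begin{lem}\label{lem exact}
An exact chain with $y$ bounded satisfies $\|x_j\|<R'$ and $\|y(t)\|<R$ for all $t$.
\end{lem}

\begin{proof}
We first show that the auxiliary spinors vanish. If $I$ has a left end, then $y$ starts over the box, where $\Xi_\theta=1$ and $\vartheta=0$. So $P\phi_\sigma=0$ at that end, by the definition of $\cE_1$. Otherwise $P\phi_\sigma$ is bounded as $t\rightarrow-\infty$. In both cases (\ref{eq hyp}) gives $P\phi_\sigma\equiv0$. In the same way the right end gives $(1-P)\phi_\sigma\equiv0$.

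What remains consists of solutions on the $X_j$ and on $I\times Y$, whose boundary values agree up to $H$. In temporal gauge near the joints they form a continuous weak solution, which is gauge equivalent to a smooth one (see \cite[Lemma 24.2.2]{KM}). Since $y$ is bounded, so is $CSD$. The choices of $R'$ and $R$ now give the result.
\end{proof}

\begin{prop}\label{prop compact}
For large $n$, the flow on $M_n$, the set $W_n$ and the maps $(f_{j,n},r_{j,n})$ on $B_j\cap E_{j,n}$ satisfy $(*)$.
\end{prop}

\begin{proof}
Suppose not. Then for a sequence $n\rightarrow\infty$ there are chains $(x_{1,n},y_n,x_{2,n})$ in $W_n$ with $\|x_{j,n}\|=R'$ for some $j$, or with $\|y_n(t_n)\|=R$ for some $t_n$. We may assume that their intervals all have the same kinds of ends.

If there is a left end, put it at $0$. By (\ref{eq cycle}),
\[
 \Pi^+y_n(t)=e^{-tl}\,\Pi^+p_nC_1(x_{1,n})-\int_0^te^{-(t-s)l}\,\Pi^+p_nc(y_n(s))\,ds .
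\]
If there is no left end, the first term is absent and the integral starts at $-\infty$. The first term stays in a compact set, because $C_1$ is compact and $p_n\rightarrow1$ strongly. The integral is bounded in $L^2_{k+1}$, because $c(y_n(s))$ is bounded in $\bV$ and the norm of $l^{1/2}e^{-tl}$ on $\bV^+$ is integrable over $t>0$. The negative part of $y_n$ is treated in the same way from the right end, and the harmonic part lies in a torus. Therefore all the points $y_n(t)$ lie in one compact subset of $M$.

The derivatives $\dot y_n$ are bounded in $L^2_{k-\frac12}$, and on a compact set the weaker norm defines the same topology. So the $y_n$ are equicontinuous. Moreover
\[
 \Lambda_jx_{j,n}=\big(0,r_{j,n}(x_{j,n})\big)-p_nC_j(x_{j,n})
\]
is precompact. Since $\Lambda_j$ is Fredholm and $x_{j,n}$ is bounded, $x_{j,n}$ is precompact.

Translate time so that the offending end, or the time $t_n$, is at $0$. A subsequence converges, uniformly on compact time intervals, to an exact chain with $y$ bounded; an end which moves off to infinity is discarded. This chain has $\|x_j\|=R'$ or $\|y(0)\|=R$, which contradicts Lemma \ref{lem exact}.
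\end{proof}

\subsection{Proof of Theorems \ref{thm swf} and \ref{thm rel}}

The case $I=\R$ of Proposition \ref{prop compact} involves neither the $X_j$ nor the size of the $m_i$. It gives $\SWF(\pm Y)$ and $\eta$ for every $H$. The case of a half line involves only one $X_j$. It gives maps
\[
 S^{E_{1,n}}\rightarrow S^{F_{1,n}}\wedge N/L,\qquad S^{E_{2,n}}\rightarrow S^{F_{2,n}}\wedge N/\oL,
\]
whose desuspensions are by definition
\[
 \psi_{X_1}:S^{\ind\Lambda_1}\rightarrow\SWF(Y),\qquad\psi_{X_2}:S^{\ind\Lambda_2}\rightarrow\SWF(-Y).
\]

The proof of Proposition \ref{prop compact} also shows that increasing $R$ or $R'$ adds no chains for large $n$. It applies as well to the usual interpolation \cite{M1} between the $n'$-th approximation and the product of the $n$-th with a linear flow, since the interpolating operators commute with $l$ and tend strongly to $1$. By Remark \ref{rem natural}, the objects, $\eta$ and $\psi_{X_j}$ are therefore independent of $R$, $R'$, $n$ and the block, under the continuation isomorphisms. \qed

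\begin{rem}
One can also define $\psi_{X_1}$ for small $m_i$, although Theorem \ref{thm gluing} does not need it. Take $\phi_\sigma\in\ker P_\vartheta$ and use $\Xi_\theta\tilde r_1$ as the boundary value. The linear part in the spinors is then a Fredholm family over a ball of values of $\theta$. Choose a finite dimensional space $F$ transverse to the family and trivialize the bundle of its preimages. This makes the family constant up to operators with values in $F$. Since $[\Xi_\theta,\Pi^\pm]$ is compact, we again have a map of the form (\ref{eq cycle}).
\end{rem}

\section{Proof of gluing formula}

\subsection{The pairing as a degree}

Give $X$ the metric and base connection obtained from those of $X_1$ and $X_2$. Put $\cF=\cF_1\oplus\cF_2$ and $sw=(sw_1,sw_2)$.

\begin{prop}\label{prop Theta}
The morphism $\eta\circ(\psi_{X_1}\wedge\psi_{X_2})$ is the degree of
\begin{equation}\label{eq Theta}
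 \begin{split}
 \Theta:\bigoplus_{j=1,2}\big(\cU_j\oplus L^2_{k+1}(X_j;\bbS^+)\big)&\longrightarrow\cF\oplus V,\\
 (x_1,x_2)&\longmapsto\big(sw(x_1,x_2),\ i^*x_1-i^*x_2\big).
 \end{split}
\end{equation}
\end{prop}

\begin{proof}
By Propositions \ref{prop pairing} and \ref{prop compact}, the pairing is the degree of the map $(f_{1,n},f_{2,n},r_{1,n}-r_{2,n})$, whose last component has values in $M_n$. Both $r_{j,n}$ lie over the box, so their difference vanishes in $M_n$ only if it vanishes in $\bV_n$. Hence we may regard it as $\bV_n$-valued.

By (\ref{eq cycle}), this map is then a finite dimensional approximation of $(f_1,f_2,\tilde r_1-\tilde r_2)$ on $B_1\times B_2$. The latter has no zeros on the boundary, by Lemma \ref{lem exact}. The linear automorphism
\[
 (v_1,v_2,v)\mapsto(v_1,\,v_2,\,v+Q_1v_1-Q_2v_2)
\]
of $\cF\oplus\bV$ turns it into $(f_1,f_2,r_1-r_2)$. This is the product of $\Theta$ with the isomorphism $(\phi_1',\phi_2')\mapsto\phi_1'-\phi_2'$ onto $V'$, which we remove by reduction. Finally, every zero of $\Theta$ glues to a solution on $X$, and so lies in the interior of $B_1\times B_2$.
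\end{proof}

\subsection{Piecewise regular sections}

A section on $X$ is \emph{piecewise} $L^2_m$ if it is $L^2_m$ on $X_1$ and on $X_2$. Such a section lies in $L^2_i(X)$, for $i\le m$, exactly when its normal derivatives of order less than $i$ have no jump across $Y$.

\begin{lem}\label{lem jump}
Let $D$ be the Dirac operator or $(d^*,d^+)$ on $X$. If $x\in L^2_1(X)$ and $Dx$ is piecewise $L^2_k$, then $x$ is piecewise $L^2_{k+1}$.
\end{lem}

\begin{proof}
Near $Y$ we have $D=\partial_t+D_Y$, after the usual identification of bundles. Define $v_i\in L^2_{k+\frac12-i}(Y)$ for $0\le i\le k$ by
\[
 v_0=0,\qquad v_{i+1}=(\text{jump of }\partial_t^iDx)-D_Yv_i ,
\]
where a jump is the value from $X_1$ minus the value from $X_2$. By the trace theorem there is $x'\in L^2_{k+1}(X_1)$ with $\partial_t^ix'|_Y=v_i$. Extend it by zero to an element of $L^2_1(X)$. Then $D(x-x')$ has no jumps of order less than $k$, so it lies in $L^2_k(X)$. By elliptic regularity $x-x'\in L^2_{k+1}(X)$.
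\end{proof}

Let $\cS$ be the space of piecewise $L^2_{k+1}$ positive spinors with no jump. Let $\cA$ be the space of piecewise $L^2_{k+1}$ imaginary 1-forms $(a_1,a_2)$ with $i^*a_1=i^*a_2$; the normal component may jump. Let $\cZ\subset\cA$ be the subspace of forms which are closed on both pieces. Let $\cU^0\subset\cA$ be the subspace of forms which lie in $L^2_1(X)$ and are coexact on $X$.

\begin{lem}\label{lem complement}
We have $\cA=\cU^0\oplus\cZ$. If $\cU$ is any closed complement of $\cZ$ in $\cA$, then $\|a\|_{L^2_{k+1}}\le C\|da\|_{L^2_k}$ on $\cU$, with piecewise norms, and the zeros of $sw$ in $\cU\oplus\cS$ form a bounded set.
\end{lem}

\begin{proof}
Hodge theory on $X$ gives $\cU^0\cap\cZ=0$. Let $\omega$ be an exact $L^2$ 2-form on $X$ which is piecewise $L^2_k$. Its coexact primitive lies in $\cU^0$ by Lemma \ref{lem jump}. For $a\in\cA$, the piecewise derivative $da$ is such a form, because the tangential parts of $a$ match. This proves the decomposition, and shows that $d\cA$ is closed. The estimate follows from the open mapping theorem.

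A zero of $sw$ is gauge equivalent to a smooth solution on $X$. So Lemma \ref{lem energy} bounds $da$, hence $a$, and then $\phi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm gluing}}

Let $\cF(X)\subset\cF$ be the subspace of sections in $L^2_k(X)$, and let $\cE(X)\subset\cU^0\oplus\cS$ be the subspace of configurations in $L^2_{k+1}(X)$. By definition,
\[
 \psi_{X,\hat\fc}=\deg\big(sw:\cE(X)\rightarrow\cF(X)\big).
\]
By Proposition \ref{prop Theta} we have to show that $\deg\Theta=\iota_K\wedge\psi_{X,\hat\fc}$. We will do this in three steps. Each step identifies the indices of the linear parts, and these identifications are the ones meant in the theorem.

\smallskip\noindent
{\it Step 1: harmonic forms.}
Let $w:\cC_1\oplus\cC_2\rightarrow\cH_1\oplus\cH_2$ be the projection with kernel $\cU_1\oplus\cU_2$. By reduction, $\deg\Theta$ is the degree of $(sw,\,i^*x_1-i^*x_2,\,w)$, with the 1-forms now ranging over $\cC_1\oplus\cC_2$.

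The middle component is surjective. Indeed, extend a coclosed form on $Y$ to $X_1$ and decompose the extension by (\ref{eq slice}). The exact summand restricts to a form on $Y$ which is exact and coclosed, and hence zero. So, by reduction again,
\[
 \deg\Theta=\deg\big((sw,w):\cC\oplus\cS\rightarrow\cF\oplus\cH_1\oplus\cH_2\big),\qquad\cC=\cA\cap(\cC_1\oplus\cC_2).
\]

For $a\in\cA$, write $a_j=a_j'+d\xi_j$ as in (\ref{eq slice}). The Hodge decomposition on $Y$ gives $i^*a_1'=i^*a_2'$. Hence $\cA=\cC+\cZ$. The intersection $Z=\cC\cap\cZ$ is the kernel of $i^*a_1-i^*a_2:\cH_1\oplus\cH_2\rightarrow\cH$, and the image of this map is $K$. Choose a splitting $\cH_1\oplus\cH_2=Z\oplus K$ and write $w=(w',w'')$. Since $w'$ is the identity on $Z$, the space $\cU=\cC\cap\ker w'$ is a closed complement of $\cZ$ in $\cA$.

Remove $w'$ by reduction. By Lemma \ref{lem complement}, the zeros of the homotopy $(sw,s\,w'')$, $0\le s\le1$, on $\cU\oplus\cS$ are bounded. At $s=0$ we obtain
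\[
 \deg\Theta=\iota_K\wedge\deg\big(sw:\cU\oplus\cS\rightarrow\cF\big).
\]

\smallskip\noindent
{\it Step 2: the gauge slice.}
The complement $\cU$ is the graph of a bounded operator $J:\cU^0\rightarrow\cZ$. On $\cU^0\oplus\cS$ consider the maps $sw(a+sJa,\phi)$ for $0\le s\le1$. Since $Ja$ is closed, only the compact part depends on $s$. The zeros are bounded as in Lemma \ref{lem complement}, because $d(a+sJa)=da$. Hence we may replace $\cU$ by $\cU^0$.

\smallskip\noindent
{\it Step 3: regularity across $Y$.}
Write $sw=\Lambda+C$ on $\cU^0\oplus\cS$, where $\Lambda=(d^+,D^+)$. Let $\pi:\cF\rightarrow\cF(X)$ be the orthogonal projection, and consider the homotopy
\[
 \Lambda+\pi C+s(1-\pi)C,\qquad0\le s\le1 .
\]
A zero $x$ satisfies $\Lambda x+sC(x)=(s-1)\pi C(x)\in\cF(X)$, and $x\in L^2_1(X)$. Suppose that $x\in L^2_i(X)$ with $1\le i\le k$. Since $C(x)$ is a pointwise polynomial in $x$, it has no jumps of order less than $i$. Thus $\Lambda x\in L^2_i(X)$, and $x\in L^2_{i+1}(X)$ by elliptic regularity. By induction $x\in\cE(X)$. But then $(1-\pi)C(x)=0$, so $sw(x)=0$. Hence the zero set is independent of $s$, and it is bounded.

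At $s=0$ the compact part takes values in $\cF(X)$. By the elliptic theory of $X$, every element of $\cF$ is the sum of a smooth section and some $\Lambda x$, where $x\in L^2_1(X)$ has coexact 1-form part. Lemma \ref{lem jump} shows that $x\in\cU^0\oplus\cS$. So $\cF(X)+\im\Lambda=\cF$. Moreover $\Lambda^{-1}(\cF(X))=\cE(X)$, and $\pi C=C$ on $\cE(X)$. By reduction,
\[
 \deg\big(sw:\cU^0\oplus\cS\rightarrow\cF\big)=\deg\big(sw:\cE(X)\rightarrow\cF(X)\big)=\psi_{X,\hat\fc}.
\]
Together with Steps 1 and 2, this proves Theorem \ref{thm gluing}. \qed

\end{document}
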